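\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{accents}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\bivec}[1]{\accentset{\leftrightarrow}{#1}}
\newcommand{\dchi}{\vec{\chi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}


\title[Asymptotically tight bounds for subdivisions with congruence constraints]{Asymptotically tight bounds for subdivisions with congruence constraints in digraphs}
\author{Claude}
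\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a digraph whose arcs are equipped with residues $r_e$ and moduli $q_e\ge 2$. We show that dichromatic number $\sum_e q_e+O\big(v(F)+\sum_e\sqrt{q_e}\big)$ forces a subdivision of $F$ in which the path replacing $e$ has length $r_e$ modulo $q_e$, for every arc $e$. As a function of $F$ and the moduli, this is always optimal up to an absolute constant factor, and it is asymptotically optimal for large moduli. The previous bound, due to Steiner, was exponential in the number of arcs.

No polynomial bound was known even without congruence constraints. In particular, we obtain that dichromatic number $O(k^2)$ forces a subdivision of the complete digraph on $k$ vertices, as conjectured by Gishboliner, Steiner and Szab\'o.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{subdivision} of a digraph $F$ is obtained by choosing distinct \emph{branch vertices} $(b_u)_{u\in V(F)}$ and replacing each arc $e=(u,v)$ by a directed path $P_e$ from $b_u$ to $b_v$, where the interiors of these paths avoid each other and all branch vertices. Subdivisions of undirected graphs are defined in the same way.

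For graphs, Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS} proved that average degree $O(k^2)$, and hence chromatic number $O(k^2)$, forces a subdivision of $K_k$. By a result of Erd\H{o}s and Fajtlowicz~\cite{EF}, chromatic number $\Omega(k^2/\log k)$ is necessary. Thomassen~\cite{T83} showed that sufficiently large chromatic number also allows one to prescribe the length of every path $P_e$ modulo a given integer. For subdivisions of $K_k$ in which all paths are odd, Kawarabayashi~\cite{Kaw} improved Thomassen's exponential bound to $O(k^2)$.

In digraphs, degree conditions are of no help: a construction of Thomassen~\cite{T85} gives digraphs of arbitrarily large minimum in- and out-degree without a subdivision of $\bivec{K}_3$, where $\bivec{K}_k$ is the complete digraph on $k$ vertices. One considers instead the \emph{dichromatic number} $\dchi(D)$, the least number of colors in an \emph{acyclic coloring} of $D$, that is, a vertex coloring without monochromatic directed cycles. Write $v(F)$ and $a(F)$ for the numbers of vertices and arcs of $F$.

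\begin{theorem}[Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{A}]\label{thm:aboulker}
If $\dchi(D)>4^{a(F)}(v(F)-1)$, then $D$ contains a subdivision of $F$.
\end{theorem}

Gishboliner, Steiner and Szab\'o~\cite{GSS} raised the problem of replacing this bound by a polynomial one, and conjectured that $O(k^2)$ suffices for $F=\bivec{K}_k$ (see also~\cite{MS}). Polynomial bounds were obtained in special cases: when $F$ is an orientation of a cactus or a bioriented forest~\cite{GSS}, when $F$ is subcubic~\cite{MS}, and when $D$ is a tournament~\cite{GPS}. Steiner found a common generalization of Theorem~\ref{thm:aboulker} and Thomassen's theorem.

\begin{theorem}[Steiner~\cite{S}]\label{thm:steiner}
Given a digraph $F$ and integers $r_e$ and $q_e\ge2$ for $e\in A(F)$, every digraph of sufficiently large dichromatic number contains a subdivision of $F$ with $\ell(P_e)\equiv r_e \pmod{q_e}$ for all $e\in A(F)$.
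\end{theorem}

The proof in~\cite{S} loses a factor of $8$ for each arc of $F$. Kwon and Lian~\cite{KL} extended Theorem~\ref{thm:steiner} to congruences that count only prescribed sets of arcs, again with an exponential bound, and asked for a bound polynomial in $v(F)$ and $\max_e q_e$. Our main result gives an essentially optimal bound in the setting of Theorem~\ref{thm:steiner}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $F$ be a digraph, and let $r_e$ and $q_e\ge 2$ be integers for $e\in A(F)$. Then every digraph $D$ with
\[
\dchi(D)\ \ge\ \sum_{e\in A(F)}q_e+C\Big(v(F)+\sum_{e\in A(F)}\sqrt{q_e}\Big)
\]
contains a subdivision of $F$ with $\ell(P_e)\equiv r_e\pmod{q_e}$ for all $e\in A(F)$.
\end{theorem}

To see how sharp this is, let $N(F,q)$ be the least integer such that dichromatic number at least $N(F,q)$ suffices for all choices of the residues. If every $r_e$ is $0$, then $P_e$ has at least $q_e-1$ internal vertices. Since $\dchi(\bivec{K}_m)=m$, it follows that
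\[
N(F,q)\ \ge\ v(F)+\sum_{e\in A(F)}(q_e-1).
\]
Hence $N(F,q)=\Theta\big(v(F)+\sum_e q_e\big)$ for all $F$ and all moduli, with absolute implied constants. Moreover, $N(F,q)=(1+o(1))\sum_e q_e$ as $\min_e q_e\to\infty$, uniformly over all $F$ without isolated vertices. We have not optimized $C$, and we leave open whether the error term can be reduced to $O(v(F)+a(F))$.

Taking all moduli equal to $2$ solves the problem and proves the conjecture from~\cite{GSS}.

\begin{corollary}\label{cor:plain}
There is an absolute constant $C'$ such that every digraph $D$ with $\dchi(D)\ge C'(v(F)+a(F))$ contains a subdivision of $F$. In particular, dichromatic number $C'k^2$ forces a subdivision of $\bivec{K}_k$.
\end{corollary}

Replacing each edge of a graph by two opposite arcs turns its chromatic number into the dichromatic number. Thus, by~\cite{EF}, the bound for $\bivec{K}_k$ cannot be improved by more than a logarithmic factor. For the same reason, Theorem~\ref{thm:main} holds verbatim for undirected graphs, as does the lower bound above. This gives an asymptotically tight form of Thomassen's theorem, and extends Kawarabayashi's quadratic bound to arbitrary bounded moduli.

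\medskip

\paragraph{\textbf{Terminology and notation.}} Graphs and digraphs are finite and have no loops or parallel edges, but pairs of opposite arcs are allowed. The arc set of $F$ is $A(F)$, and $\ell(P)$ is the length of a path $P$. Let $X,W$ be sets of vertices of a digraph $D$. We abbreviate $\dchi(D[X])$ to $\dchi(X)$. We call $X$ \emph{strong} if it is non-empty and $D[X]$ is strongly connected, and \emph{light} if $\dchi(X)\le 12$. The \emph{components} of $W$ are its maximal strong subsets. Note that a set is light as soon as all its components are. A vertex outside $X$ \emph{sees} $X$ if it has both an in-neighbor and an out-neighbor in $X$, and $\partial X$ is the set of vertices that see $X$. Finally, $X$ is \emph{closed in $W$} if it is a component of $W\setminus\partial X$.

\section{Proof of Theorem~\ref{thm:main}}

The proofs of Theorems~\ref{thm:aboulker} and~\ref{thm:steiner} pass repeatedly to a BFS layer, which may halve the dichromatic number each time. We instead try to color $D$, one closed set at a time. The color of a closed set has to be forbidden only at the vertices that see it. We organize the colored sets into an undirected graph, and use an expander as a pattern to ensure that no small separator cuts off many of the sets that are still seen. Since the coloring must fail, we eventually find vertices that see many colored sets. These will be the branch vertices.

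Several ideas come from earlier work. Lemma~\ref{lem:ear} and the undirected graph on strong sets are essentially due to M\'esz\'aros and Steiner~\cite{MS}. Coloring the vertices of successive ears by residues, as in Lemma~\ref{lem:switch}, goes back to Chen, Ma and Zang~\cite{CMZ}. The choice of a minimal non-extendable precoloring is inspired by Gir\~ao and Narayanan~\cite{GN}. Growing a minor while discarding the branch sets that lose contact with the rest is familiar from Alon, Seymour and Thomas~\cite{AST}.

Besides Menger's theorem, we use the following known results.

\begin{lemma}\label{lem:tools}\leavevmode
\begin{enumerate}[\rm(a)]
\item {\rm(Mader~\cite{M})} Every graph of minimum degree at least $4k$ has a $k$-connected subgraph.
\item {\rm(Thomas and Wollan~\cite{TW})} If $s_1,\dots,s_k,t_1,\dots,t_k$ are distinct vertices of a $10k$-connected graph, then there are disjoint paths joining $s_i$ to $t_i$ for $i=1,\dots,k$.
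\item {\rm(Perfect~\cite{P})} Let $G$ be a graph and $Y\subseteq V(G)$. The sets $I\subseteq V(G)$ for which $G$ has $|I|$ disjoint paths from $I$ to $Y$ are the independent sets of a matroid.
\item {\rm(Kneser~\cite{Kn})} Let $\Lambda_1,\dots,\Lambda_L$ be non-empty subsets of $\Z_q$, and let $\Pi$ be the stabilizer of $\Lambda_1+\dots+\Lambda_L$ under translation. Then $|\Lambda_1+\dots+\Lambda_L|\ge\sum_j|\Lambda_j|-(L-1)|\Pi|$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:expander}
There is an integer $\lambda\ge1$ such that for every even $t\ge4$ some cubic graph $\Gamma$ on $t$ vertices has the following property. If $S\subseteq V(\Gamma)$ and $\lambda|S|<t$, then one component of $\Gamma-S$ contains all but at most $\lambda|S|$ vertices of $\Gamma$.
\end{lemma}

\begin{proof}
It is well known (see~\cite{B}) that for some $\varepsilon\in(0,1]$ and every even $t\ge 4$ there is a cubic graph $\Gamma$ on $t$ vertices in which every set $W$ of at most $t/2$ vertices has at least $\varepsilon|W|$ neighbors outside $W$. Put $\lambda=\lceil4/\varepsilon\rceil$ and let $\lambda|S|<t$. Then no union of components of $\Gamma-S$ has between $t/4$ and $t/2$ vertices. As $|S|<t/4$, some component has more than $t/2$ vertices. The others have at most $|S|/\varepsilon$ vertices in total.
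\end{proof}

The next three lemmas produce closed sets in a digraph $D$.

\begin{lemma}\label{lem:ear}
Let $X\subseteq W$ be strong but not closed in $W$. Then there is a directed path $z_1\dots z_m$ in $D[W\setminus X]$ such that $z_1$ has an in-neighbor in $X$, the vertex $z_m$ has an out-neighbor in $X$, and every acyclic coloring of $X$ remains acyclic when it is extended by giving different colors to consecutive vertices of the path.
\end{lemma}

\begin{proof}
As $X$ is not closed, $D[W\setminus(X\cup\partial X)]$ contains a directed path from a vertex with an in-neighbor in $X$ to a vertex with an out-neighbor in $X$. Let $z_1\dots z_m$ be a shortest one. It avoids $\partial X$, so $m\ge2$. By minimality, only $z_1$ has an in-neighbor in $X$, only $z_m$ has an out-neighbor in $X$, and there is no arc $(z_i,z_j)$ with $j\ge i+2$. Thus every monochromatic arc $(z_i,z_j)$ has $j<i$. A monochromatic cycle therefore cannot stay among the $z_i$, and it cannot enter them at $z_1$ and leave at $z_m$.
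\end{proof}

\begin{lemma}\label{lem:light}\leavevmode
\begin{enumerate}[\rm(a)]
\item Any at most six vertices of a strong set $W$ lie in a light strong subset of $W$.
\item Every light strong subset of a set $W$ is contained in a light set that is closed in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), order the vertices cyclically and join each to the next by a shortest directed path in $D[W]$. Coloring such a path alternately with two colors leaves only backward arcs monochromatic. So the union of the paths is light, and it is clearly strong. For (b), take a maximal light strong superset within $W$. It is closed in $W$ by Lemma~\ref{lem:ear}.
\end{proof}

Let $X$ be a set with a distinguished \emph{root} $x\in X$. A vertex $y\notin X$ is \emph{$(q,w)$-reachable through $X$} if $D[X\cup\{y\}]$ contains $w$ directed paths from $x$ to $y$ whose lengths are pairwise incongruent modulo $q$.

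\begin{lemma}\label{lem:switch}
Let $w\ge2$, $q\ge w(w-1)$ and $x\in W$. There is a set $X$ with root $x$ such that $X$ is closed in $W$, $\dchi(X)\le w+1$, and every vertex of $W$ that sees $X$ is $(q,w)$-reachable through $X$.
\end{lemma}

\begin{proof}
Since $q\ge w(w-1)$, we can split $0,1,\dots,q-1$ into intervals with $w$ or $w+1$ elements. Numbering each interval from $0$ defines a map $\varphi\colon\Z_q\to\{0,\dots,w\}$. For every $i$, either $\varphi(i+1)=\varphi(i)+1$, or $\varphi(i)\ge w-1$ and $\varphi(i+1)=0$. In particular $\varphi(i+1)\neq\varphi(i)$.

Let $X$ be a maximal strong set with $x\in X\subseteq W$ that admits a map $f\colon X\to\Z_q$ with two properties: $\varphi\circ f$ is an acyclic coloring of $X$, and for each $z\in X$ there is a directed path in $D[X]$ from $x$ to $z$ of length $f(z)$ modulo $q$. The set $\{x\}$ qualifies, so $X$ exists, and $\dchi(X)\le w+1$. If $X$ were not closed in $W$, we could add the path from Lemma~\ref{lem:ear} and put $f(z_i)=f(z)+i$, where $z\in X$ is an in-neighbor of $z_1$. So $X$ is closed in $W$.

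Suppose $y\in W$ sees $X$, and let $\Lambda\ne\emptyset$ be the set of values of $f$ on the in-neighbors of $y$ in $X$. If $\varphi(i+1)\notin\varphi(\Lambda)$ for some $i\in\Lambda$, then we could add $y$ to $X$ with $f(y)=i+1$, since $y$ would have no in-neighbor of its own color. Hence $\varphi(\Lambda+1)\subseteq\varphi(\Lambda)$. Applying this repeatedly shows that $\varphi(\Lambda)$ contains $0$, and then $1,\dots,w-1$. Thus $|\Lambda|\ge w$, which gives the required paths.
\end{proof}

A \emph{$(q,w)$-chain} for a set $U$ is a sequence $X_1,\dots,X_s$, with $s\ge0$, of disjoint strong subsets of $V(D)\setminus U$ with roots $x_1,\dots,x_s$, such that for each $j$:
\begin{itemize}
\item $\dchi(X_j)\le w+1$;
\item every vertex of $U$ that sees $X_j$ is $(q,w)$-reachable through $X_j$, and so is $x_{j+1}$ if $j<s$.
\end{itemize}
A chain remains a chain if we shrink $U$ or delete the first or last set. We are now ready for the main proof.

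\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $a(F)\ge1$. Put $n=v(F)$, and for $e\in A(F)$ let
\[
w_e=\max\{2,\lfloor\sqrt{q_e}\rfloor\},\qquad L_e=\lceil q_e/w_e\rceil,\qquad k_e=\lceil (w_e+1)/12\rceil .
\]
Note that $q_e\ge w_e(w_e-1)$. With $\lambda$ from Lemma~\ref{lem:expander}, define
\[
d=4\Big(n+\sum_eL_e\Big),\qquad t=8\lambda d,\qquad Q=\sum_e(L_e+1)k_e,\qquad K=Q+42t,
\]
and let $\Gamma$ be the cubic graph on $t$ vertices given by that lemma. Both $w_e$ and $L_e$ are $O(\sqrt{q_e})$, and $12(L_e+1)k_e\le q_e+2w_e+12L_e+12$. Hence $12K=\sum_eq_e+O\big(n+\sum_e\sqrt{q_e}\big)$, and it suffices to find the subdivision in a digraph $D$ with $\dchi(D)>12K$.

\step{States.} A \emph{state} consists of a set $U\subseteq V(D)$ and a family of disjoint strong subsets of $V(D)\setminus U$, called \emph{cells}, which carry colors from $\{1,\dots,K\}$. The family is made up of
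\begin{itemize}
\item any number of \emph{ordinary} cells, each of which is light and carries one color, and
\item for each $e\in A(F)$, a $(q_e,w_e)$-chain $\cC_e$ for $U$ of length at most $L_e+1$, each of whose cells carries $k_e$ colors.
\end{itemize}
Thus the chains carry at most $Q$ colors in total. A color is \emph{forbidden} at $v\in U$ if it is carried by a cell that $v$ sees, and it is \emph{fresh} if it is forbidden nowhere on $U$. A cell is \emph{live} if some vertex of $U$ sees it, and \emph{dead} otherwise. Dead cells forbid nothing, and they stay dead when $U$ shrinks.

A subset of $U$ is \emph{colorable} if its vertices can be given colors from $\{1,\dots,K\}$ so that every color class is light and no vertex gets a color forbidden at it. The state is \emph{blocked} if $U$ is not colorable, and \emph{critical} if in addition every proper subset of $U$ is colorable. A blocked state can be made critical by shrinking $U$. In a critical state $U$ is strong, because colorings of its components can be combined.

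Let $U(i)$ be the set of vertices of $U$ at which color $i$ is not forbidden.

\begin{claim}\label{cl:place}
In a blocked state, let $X\subseteq U$, and let $c$ be a non-empty set of colors such that $\dchi(X)\le12|c|$ and $X$ is closed in $U(i)$ for each $i\in c$. If $X$ is removed from $U$ and made a cell carrying the colors in $c$, then $U\setminus X$ is not colorable.
\end{claim}

Indeed, suppose it is. Extend a coloring of $U\setminus X$ to $U$ by splitting $X$ into $|c|$ light sets, one for each color in $c$. For $i\in c$, the class of color $i$ lies in $U(i)\setminus\partial X$, of which $X$ is a component. So each component of this class lies in $X$ or avoids $X$, and is therefore light. Then $U$ was colorable, a contradiction.

\smallskip
To \emph{place} $X$ means to apply Claim~\ref{cl:place} and then shrink $U$ until the state is critical. By Lemma~\ref{lem:light}, in a critical state we can place an ordinary cell containing
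\begin{itemize}
\item any given light strong subset of $U$ on which some color is nowhere forbidden;
\item any at most six given vertices of $U$, provided that there is a fresh color.
\end{itemize}
Each placement makes $U$ smaller, and $U$ never becomes empty. Hence every procedure that keeps placing cells must terminate.

The state with $U=V(D)$ and no cells is blocked, since $\dchi(D)>12K$. Among all blocked states with at most $3t$ live ordinary cells, choose one whose set $U=U_0$ is as small as possible. This state is critical, and
\begin{equation}\label{eq:min}
\text{every blocked state with $|U|<|U_0|$ has more than $3t$ live ordinary cells.}
\end{equation}
We start from this state and proceed in five steps. Along the way we build an undirected graph $G$. Its vertices, called \emph{nodes}, are ordinary cells, and two nodes are adjacent if $D$ has arcs in both directions between them. Nodes are never removed from $G$. Note that a node containing a vertex that sees another node is adjacent to it, and that the union of the nodes on a path of $G$ is strong. A set of nodes is \emph{labeled} if its members have distinct labels from $V(\Gamma)$, and members whose labels are adjacent in $\Gamma$ are adjacent in $G$.

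\step{Step 1: A copy of the expander.} Let $\cR$ be the set of live ordinary cells of the initial state. Make them nodes, and split $\cR$ into possibly empty groups $\cR_\gamma$, $\gamma\in V(\Gamma)$, of size at most three. Start with the labeled set $\cW=\emptyset$, and repeat the following while $|\cW|<t$.

Remove the dead members from $\cW$, and choose a label $\gamma$ not used in $\cW$. Consider the live members of $\cR_\gamma$ and the members of $\cW$ whose labels are adjacent to $\gamma$. For each of these at most six cells choose a vertex of $U$ that sees it, and place an ordinary cell containing the chosen vertices. Make it a node and add it to $\cW$ with label $\gamma$. All live ordinary cells belong to $\cR\cup\cW$, so there are at most $4t$ of them and a fresh color is always available.

The procedure ends with a labeled set $\cW_0$ of size $t$. Let $\cA_0$ consist of $\cW_0$ and the members of $\cR$ that are still live. Each such member of $\cR_\gamma$ has been live throughout, so it is adjacent to the member of $\cW_0$ labeled $\gamma$.

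Let $S$ be a set of fewer than $d$ nodes. By Lemma~\ref{lem:expander}, one component of $G-S$ contains all but at most $\lambda|S\cap\cW_0|<t/8$ members of $\cW_0$. We call it the \emph{main component}. A set $\cA$ of nodes is \emph{anchored} if, for every such $S$, at most $4\lambda|S\cap\cA|$ members of $\cA$ lie outside the main component of $G-S$; here members of $S$ count as lying outside. Since $4\lambda d=t/2$,
\begin{equation}\label{eq:half}
\text{any $t/2$ members of an anchored set include a node of the main component of $G-S$.}
\end{equation}
Anchored sets remain anchored when nodes are added to $G$. The set $\cA_0$ is anchored, because at most $4\cdot\lambda|S\cap\cW_0|+|S\cap(\cA_0\setminus\cW_0)|$ of its members lie outside the main component.

A \emph{scaffold} is a pair $(\cA,\cW)$ of disjoint sets of nodes such that $\cA$ is anchored, $\cW$ is labeled, $|\cW|<t$, and the members of $\cW$ have distinct neighbors in $\cA$, called their \emph{partners}. The scaffold \emph{covers} the subsets of $\cA\cup\cW$. For example, $(\cA_0,\emptyset)$ covers the set of live ordinary cells.

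\begin{claim}\label{cl:scaffold}
Let $(\cA,\cW)$ be a scaffold.
\begin{enumerate}[\rm(a)]
\item If a new node $X$ has at least $t/2$ neighbors in $\cA$, then $(\cA\cup\{X\},\cW)$ is a scaffold.
\item Suppose $(\cA,\cW)$ covers a set $\cL$ with $|\cL|>2t$. Then there is $\cT\subseteq\cL$ with $1\le|\cT|\le4$ such that, whenever a new node $X$ is adjacent to all members of $\cT$, some scaffold covers $\cL\cup\{X\}$.
\end{enumerate}
\end{claim}

Part (a) follows from~\eqref{eq:half}: the node $X$ lies in the main component unless $X\in S$.

For (b), choose a label $\gamma$ not used in $\cW\cap\cL$. As $|\cA\cap\cL|>t$, some $A\in\cA\cap\cL$ is not a partner. Let $\cT$ consist of $A$ and the members of $\cW\cap\cL$ whose labels are adjacent to $\gamma$. Give $X$ the label $\gamma$ and the partner $A$, and put $\cW'=(\cW\cap\cL)\cup\{X\}$. If $|\cW'|<t$, then $(\cA,\cW')$ is as required.

If $|\cW'|=t$, we show that $\cA\cup\cW'$ is anchored, so that $(\cA\cup\cW',\emptyset)$ is as required. Let $|S|<d$. By Lemma~\ref{lem:expander}, all but at most $\lambda|S\cap\cW'|<t/8$ members of $\cW'$ lie in one component of $G-S$. These members have more than $t/2$ partners, so by~\eqref{eq:half} this component is the main one. Hence at most $4\lambda|S\cap\cA|+\lambda|S\cap\cW'|$ members of $\cA\cup\cW'$ lie outside it. This proves the claim.

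\step{Step 2: A highly connected subgraph.} Let $U_1$ be the current set $U$, so that $|U_1|<|U_0|$, and fix $8t+1$ fresh colors. We choose disjoint light strong sets $X_1,X_2,\ldots\subseteq U_1$ and make them nodes, but postpone the choice of their colors.

Once $X_1,\dots,X_j$ are chosen, the \emph{regions} are the components of $U_1\setminus(X_1\cup\dots\cup X_j)$. The next set will always be closed in one of the regions. For a region $W$, let $\cL(W)$ be the set of nodes seen by some vertex of $W$. We maintain for each region $W$ a scaffold covering $\cL(W)$, starting with $(\cA_0,\emptyset)$ for $U_1$. Let $J$ be the subgraph of $G$ on $X_1,\dots,X_j$ in which $X_h$ and $X_i$, for $h<i$, are adjacent if some vertex of $X_i$ sees $X_h$.

\begin{claim}\label{cl:region}
Suppose $J$ is properly colored with the $8t+1$ fixed colors. Add $X_1,\dots,X_j$ to the state as ordinary cells with these colors. Then for some region $W$, the resulting state with $U=W$ is blocked.
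\end{claim}

Otherwise, color every region, and give the vertices of each $X_i$ the color of $X_i$. No vertex of $U_1$ gets a color that was forbidden at it after Step~1. Let $Z$ be a component of a color class. If $Z$ meets no $X_i$, then it lies in a region and is light. If it meets some $X_i$, take $i$ minimal. Then $Z$ lies in the region $W$ in which $X_i$ was chosen. No vertex of $Z$ sees $X_i$, since such a vertex of a later set or of a current region has a different color from $X_i$. As $X_i$ is closed in $W$, we get $Z\subseteq X_i$, and again $Z$ is light. So $U_1$ was colorable, a contradiction.

\smallskip
As long as $J$ has no subgraph of minimum degree at least $8t$, it is $8t$-colorable. Then Claim~\ref{cl:region} and~\eqref{eq:min} give a region $W$ with $|\cL(W)|>3t$. Apply Claim~\ref{cl:scaffold}(b) to $\cL(W)$ to obtain $\cT$. By Lemma~\ref{lem:light}, we can choose a light set $X_{j+1}$ that is closed in $W$ and contains, for each member of $\cT$, a vertex that sees it. The resulting scaffold serves for all new regions inside $W$. The other regions keep their scaffolds: a vertex of theirs that saw $X_{j+1}$ would belong to the component $W$.

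This cannot go on forever, so at some point $J$ has a subgraph of minimum degree at least $8t$ for the first time. We stop there. By Lemma~\ref{lem:tools}(a), $J$ has a $2t$-connected subgraph $H$. Call a set $I$ of nodes \emph{linkable} if $G$ has $|I|$ disjoint paths from $I$ to $V(H)$. This property persists when $G$ grows.

\begin{claim}\label{cl:augment}
Let $I$ be linkable with $|I|<d$, and let $\cZ$ consist of at least $t/2$ members of an anchored set. Then $I\cup\{Z\}$ is linkable for some $Z\in\cZ\setminus I$.
\end{claim}

Let $X_i$ be the vertex of $H$ with the largest index, and let $W$ be the region in which it was chosen. Its at least $2t$ neighbors in $H$ belonged to $\cL(W)$, which was covered by a scaffold. So more than $t$ vertices of $H$ belong to one anchored set. By~\eqref{eq:half}, for every $S$ with $|S|<d$ the main component of $G-S$ meets both $V(H)$ and $\cZ$. By Menger's theorem, $\cZ$ contains a linkable set of size $d$. The claim now follows from Lemma~\ref{lem:tools}(c).

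\smallskip
The final graph $J$ is $(8t+1)$-colorable, because deleting its last vertex leaves an $8t$-colorable graph. We pass to the blocked state given by Claim~\ref{cl:region}, make it critical, and keep the scaffold $(\cA,\cW)$ of its region. The live ordinary cells are covered by this scaffold and carry at most $12t+1$ colors.

From now on, some of the ordinary cells that we place will be \emph{reserved}, and these do not become nodes. At most $d<t$ reserved cells will be present at any time, and the current scaffold $(\cA,\cW)$ will cover all other live ordinary cells. By~\eqref{eq:min}, this ensures that
\begin{equation}\label{eq:live}
\text{more than $2t$ members of $\cA\cup\cW$, and hence more than $t$ members of $\cA$, are live.}
\end{equation}

\step{Step 3: Adjusting the residues.} A \emph{gadget} with \emph{ends} $A,A'$, two distinct nodes, is a family of directed paths with a common first vertex in $A$ and a common last vertex in $A'$, whose interiors lie in cells that are not nodes. We construct at most $L_e$ gadgets for each arc $e$. Different gadgets will use different cells and have different ends, and the set $I$ of all ends will be linkable. Initially $I=\emptyset$.

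The construction uses parameters $(q,w,L)$ and a $(q,w)$-chain $\cC=(X_1,\dots,X_s)$ with $s\le L+1$; the names $X_j$ from Step~2 are no longer needed. For the \emph{main gadget} of $e$ we take $(q,w,L)=(q_e,w_e,L_e)$ and $\cC=\cC_e$. For an \emph{auxiliary gadget} we take $(q,w,L)=(p,2,1)$ for some $p\ge2$, and $\cC$ is an initially empty chain whose cells will be reserved ordinary cells.

\begin{enumerate}[(i)]
\item Delete dead cells from the front of $\cC$ until it is empty or its first cell is live. By~\eqref{eq:live} and Claim~\ref{cl:augment}, choose a live $A\in\cA\setminus I$ such that $I\cup\{A\}$ is linkable. Place a reserved cell $X_0$ containing a vertex that sees $A$ and, if $\cC$ is non-empty, a vertex that sees $X_1$.

\item Delete dead cells from the back of the sequence $X_0,X_1,\dots,X_s$ until it is empty or its last cell is live. If it is empty, return to (i). Otherwise, let $X_s$ again denote its last cell. If $s=L+1$, go to (iii). If $s\le L$, choose $x\in U$ that sees $X_s$, and apply Lemma~\ref{lem:switch} to $x$ and $U$. Place the resulting set, with fresh colors, as the next cell $X_{s+1}$ of $\cC$, and repeat (ii).

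\item By~\eqref{eq:live} and Claim~\ref{cl:augment}, choose a live $A'\in\cA\setminus(I\cup\{A\})$ such that $I\cup\{A,A'\}$ is linkable. Place a reserved cell $Y$ containing a vertex $y$ that sees $X_{L+1}$ and a vertex that sees $A'$. Add $A$ and $A'$ to $I$.
\end{enumerate}

Deleted cells are removed from the state. In (ii) the sequence $\cC$ remains a chain: if $s\ge1$, the new root $x$ lies in $U$ and sees $X_s$, so it is $(q,w)$-reachable through $X_s$. Each gadget, finished or not, has at most four reserved cells. So there are at most $4\sum_eL_e$ reserved cells, and $|I|\le2\sum_eL_e<d$. The live ordinary cells carry at most $12t+1+d\le13t$ colors. The chains $(\cC_e)_{e\in A(F)}$ carry at most $Q$ colors, and at most $Q-k_e$ when $\cC_e$ is about to be extended. Thus the required fresh colors exist. Since the procedure keeps placing cells, it reaches (iii).

At that point there are arcs from $A$ to $X_0$, from $X_0$ to $X_1$, and from $X_1$ to the root $x_2$ of $X_2$. Fix a directed path from a vertex of $A$ to $x_2$ with interior in $X_0\cup X_1$, and a directed path from $y$ through $Y$ to a vertex of $A'$. Between $x_2$ and $y$ we pass through $X_2,\dots,X_{L+1}$ from root to root, and in each of these $L$ cells we can choose independently among $w$ paths with pairwise incongruent lengths. The resulting paths form our gadget. Modulo $q$, their lengths form a sum of $L$ sets of size $w$.

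For each arc $e$, first construct its main gadget. Let $\Delta\subseteq\Z_{q_e}$ be the set of residues of its lengths, and let $\Pi$ be the stabilizer of $\Delta$. Since $L_ew_e\ge q_e$, Lemma~\ref{lem:tools}(d) shows that $\Delta$ is the union of all but at most $L_e-1$ cosets of $\Pi$.

While $\Delta\neq\Z_{q_e}$, the stabilizer of the current set $\Delta$ equals $p\Z_{q_e}$ for some divisor $p\ge2$ of $q_e$. Construct an auxiliary gadget for this $p$. It has two lengths $\ell\not\equiv\ell'\pmod p$, and we replace $\Delta$ by $\Delta+\{\ell,\ell'\}$. The new set is again a union of cosets of $\Pi$, and it is strictly larger because $\ell-\ell'$ does not stabilize $\Delta$. So after at most $L_e-1$ auxiliary gadgets we have $\Delta=\Z_{q_e}$. Consequently,
\begin{equation}\label{eq:res}
\text{one path from each gadget of $e$ can be chosen to give any total length modulo $q_e$.}
\end{equation}

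\step{Step 4: Branch vertices.} For $X\subseteq U$, let $\Phi(X)$ be the set of colors carried by the ordinary cells that are seen by some vertex of $X$. Call $X$ \emph{free} if some color is forbidden nowhere on $X$. The chains carry at most $Q$ colors, so $X$ is free whenever $|\Phi(X)|<42t$. At present $|\Phi(U)|\le13t$. Until $n$ branch vertices have been found, we repeatedly perform the first of the following operations that applies.

\begin{enumerate}[(a)]
\item If some $v\in U$ has $|\Phi(\{v\})|\ge14t$, declare $v$ a branch vertex and place a reserved cell containing it.
\item If some free light strong set $X\subseteq U$ has $|\Phi(X)|\ge14t$, place an ordinary cell containing $X$, make it a node, and add it to $\cA$.
\item Otherwise, apply Claim~\ref{cl:scaffold}(b) to the set of live nodes, as~\eqref{eq:live} permits, and obtain $\cT$. Place an ordinary cell that contains, for each member of $\cT$, a vertex that sees it. Make this cell a node and pass to the resulting scaffold.
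\end{enumerate}

The number of reserved cells stays at most $4\sum_eL_e+n\le d$. We check that each operation can be carried out.

A placement increases $|\Phi(\{v\})|$ by at most one, and (b) and (c) are performed only when this number is less than $14t$ for all $v\in U$. Hence $|\Phi(\{v\})|\le14t+n<42t$ throughout. So every singleton is free, and (a) is possible.

In (a) and (b), the vertex $v$ or the vertices of $X$ see at least $14t$ ordinary cells. Fewer than $t$ of these are reserved and fewer than $t$ lie in $\cW$, so more than $t$ lie in $\cA$. Thus (b) yields a scaffold by Claim~\ref{cl:scaffold}(a). Also, every branch vertex sees more than $t$ members of an anchored set.

Now suppose that (c) is to be performed. Write $u\sim v$ if $u$ and $v$ lie in a common free strong subset of $U$. By Lemma~\ref{lem:light}(a) this set can be taken to be light. As (b) does not apply, it then uses fewer than $14t$ colors in the sense of $\Phi$. The union of at most three such sets is therefore free. It follows that $\sim$ is an equivalence relation on $U$.

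We claim that $\sim$ has only one class. Otherwise each class is colorable, since the state is critical. Combine colorings of the classes. Each component of a color class is a free strong set, so it lies in one class of $\sim$ and is light. Thus $U$ is colorable, a contradiction.

Choose for each member of $\cT$ a vertex of $U$ that sees it. Join one of these vertices to each of the at most three others by a free light strong set. The union of these sets is strong and free. By Lemma~\ref{lem:light}(a) it has a light strong subset containing the chosen vertices, and we place an ordinary cell containing this subset. So (c) is possible.

As the procedure terminates, it finds $n$ branch vertices. We name them $(b_u)_{u\in V(F)}$.

\step{Step 5: The subdivision.} For each arc $e=(u,v)$, apply Claim~\ref{cl:augment} twice to add to $I$ a node $B_e$ seen by $b_u$ and a node $B_e'$ seen by $b_v$. This is possible because in the end $|I|\le2\sum_eL_e+2a(F)\le4\sum_eL_e<d$. If the gadgets of $e$ have ends $A_1,A_1',\dots,A_m,A_m'$, form the pairs
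\[
(B_e,A_1),\ (A_1',A_2),\ \dots,\ (A_{m-1}',A_m),\ (A_m',B_e').
\]
Taken over all arcs, these pairs partition $I$.

Since $I$ is linkable, there are $|I|$ disjoint paths from $I$ to $V(H)$ that meet $H$ only in their last vertices. As $H$ is $2t$-connected and $2t\ge5|I|$, Lemma~\ref{lem:tools}(b) lets us join these last vertices inside $H$ according to the pairing. We obtain disjoint paths of $G$, one joining each pair. The unions of the nodes on these paths are disjoint strong sets in $D$. They avoid the branch vertices and the cells of the gadgets, none of which lie in a node.

For $e=(u,v)$, use these strong sets to choose directed paths
\begin{itemize}
\item from an out-neighbor of $b_u$ in $B_e$ to the first vertex of the first gadget of $e$,
\item from the last vertex of each gadget of $e$ to the first vertex of the next, and
\item from the last vertex of the last gadget of $e$ to an in-neighbor of $b_v$ in $B_e'$.
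\end{itemize}
Add the two arcs at $b_u$ and $b_v$, and one path from each gadget of $e$. This gives a directed path $P_e$ from $b_u$ to $b_v$, and by~\eqref{eq:res} we can arrange that $\ell(P_e)\equiv r_e\pmod{q_e}$. The interiors of the paths $P_e$ avoid each other and all branch vertices, so these paths form the required subdivision of $F$.
\end{proof}

\end{document}
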